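# A short proof that the boundary of bordified Outer space is the complex of incomplete sphere systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vogtmann proved that the boundary of the jewel space $\mathcal J_{n,s}$ is homotopy equivalent to the complex of incomplete core sphere systems. We give a short proof for all $n$ and $s$. We cover the boundary by the open sets on which a given sphere has large weight. By convexity, each nonempty intersection is a homotopy retract of an open star in Outer space, and we contract these stars by an explicit formula. The proof uses neither the face structure of jewels nor any earlier contractibility theorem for Outer spaces or sphere complexes.

## 1. Introduction

### The theorem

Let $M=M_{n,s}$ be the connected sum of $n$ copies of $S^1\times S^2$, with $s$ open balls removed. We assume $n\ge2$, since for $n\le 1$ both spaces in the theorem are empty.

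A *sphere* is an isotopy class of embedded 2-spheres that neither bound a ball nor are boundary parallel. A *system* is a set of spheres with disjoint representatives. It has at most $m=3n-3+s$ elements. It is *core* if none of its spheres separates $M$, and *complete* if it cuts $M$ into simply connected pieces.

Let $\sigma(S)$ be the closed simplex of weights $x=(x_e)_{e\in S}$ with $x_e\ge0$ and $\sum x_e=1$, and let $b_S$ be its barycentre. The core systems form a simplicial complex $\mathscr S$. The incomplete core systems form a subcomplex $\mathscr S_\infty$. Complexes carry the weak topology, so continuity on an open or closed subset can be checked one simplex at a time.

The spheres of $S$ are the edges of the dual graph $G_S$. We regard a subset $A\subset S$ as a subgraph, with first Betti number $\operatorname{rk}A$ and length $x(A)=\sum_{e\in A}x_e$. A subgraph is *core* if it is a union of cycles. If $S$ is complete and $T\subset S$, then van Kampen's theorem shows that $G_S$ has rank $n$ and that

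$$T\text{ is complete}\iff S\setminus T\text{ is a forest in }G_S. \tag{1}$$

Fix small constants $c_1,\dots,c_{n-1}>0$. The *jewel* of a complete core system $S$ is the convex polytope

$$J(S)=\{x\in\sigma(S): x(C)\ge c_{\operatorname{rk}C}\ \text{ for all nonempty proper core subgraphs } C\}.$$

The *jewel space* $\mathcal J=\mathcal J_{n,s}$ is the union of the jewels. Its *boundary* $\partial\mathcal J$ consists of the points at which one of these inequalities is an equality. Bux, Smillie and Vogtmann [BSV] introduced $\mathcal J_{n,0}$ and identified it with the Bestvina–Feighn bordification of Outer space [BF].

In [V] the constants are $c_k=3^k/N$ with $N$ large. We use only the following condition, which holds once $N>3^{n-1}m$:

$$\delta:=\max_k c_k<1/m.$$

**Theorem.** *For each nonseparating sphere $e$, let $U_e=\{x\in\partial\mathcal J: x_e>\delta\}$. These sets form an open cover of $\partial\mathcal J$ whose nonempty intersections are contractible and whose nerve is $\mathscr S_\infty$. Consequently*

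$$\partial\mathcal J_{n,s}\simeq\mathscr S_\infty(M_{n,s}).$$

### Previous work and what is new

The homotopy equivalence is the main theorem of Vogtmann [V]. The case $s=0$ was announced, with credit to her, in [BG, Theorem D]. Wade and Wasserman [WW, Theorem 3.8] give an analogue for a combinatorial thickening of the spine of Outer space. For $\partial\mathcal J$ itself, both they and Brück [Br] refer to [V], which contains the only proof I know of. That proof uses:

1. the classification of the faces of a jewel [BSV, Proposition 7.1];
2. product decompositions of the boundary facets and of the "walls" they form;
3. the retractions of the Outer spaces of the manifolds $M_{n',s'}$ onto their jewel spaces, and the contractibility of those Outer spaces, which comes from sphere surgery;
4. a limiting map as $N\to\infty$, with an argument about its fibres.

The present proof uses none of these. Section 2 reduces the theorem to the following statement, using only straight lines in simplices.

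**Proposition.** *For every core system $T$, the open set*

$$L_T=\{x\in\mathscr S:\operatorname{supp}x\text{ is complete and contains }T\}$$

*is contractible.*

The Proposition is a form of the known contractibility theorem in item 3, so Section 2 alone replaces the argument of [V]. Section 3 then proves the Proposition directly, by a contraction that I have not found in the literature. For $s=0$ and $T=\emptyset$, this is a short proof of the Culler–Vogtmann theorem [CV].

Studying such a boundary through the nerve of a cover goes back to Borel–Serre and Grayson, as explained in [V]. The construction in Section 3 modifies Levitt's graphs of actions [Le] by letting neighbouring trees overlap. It is related in spirit to the geometric trees of Gaboriau–Levitt [GaL] and to Skora's folding paths (see [GL, §6]).

### Standard facts used

**(A) The nerve theorem** [H2, Corollary 4G.3]. If all nonempty finite intersections in an open cover of a paracompact space are contractible, then the space is homotopy equivalent to the nerve.

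**(B) The dictionary between spheres and trees** ([La], [H1, Appendix]; see also [AS]). Every system lies in a complete one. The systems containing a system $B$ are the unions of $B$ with a system in the manifold cut along $B$.

Suppose the manifold is closed, with fundamental group $F$. The lifts of a system $S$ to the universal cover are the edges of a minimal $F$-tree $X_S$. We have $T\subset S$ exactly when $X_T$ is obtained from $X_S$ by equivariantly collapsing subtrees. Reading weights as edge lengths identifies the space $O$ of weighted complete systems, separating spheres allowed, with the set of free minimal simplicial metric $F$-trees up to scale.

**(C) The topology of Outer space** ([HM, Theorem 2.2]; see also [GL, §5]). The simplicial topology on $O$ agrees with the topology given by projective translation length functions.

## 2. Proof of the Theorem from the Proposition

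**Lemma.** *Let $T$ be a core system. Suppose $K\subset L_T$ meets $\sigma(S)$ in a nonempty convex set for every complete core system $S\supset T$. Then $K$ is contractible.*

*Proof.* For each such $S$, choose $z_S\in K\cap\sigma(S)$ and put $w_S(x)=\prod_{e\in S}x_e$. For $x\in L_T$ define

$$\beta(x)=\frac{\sum_S w_S(x)\,z_S}{\sum_S w_S(x)}.$$

Only systems $S\subset\operatorname{supp}x$ contribute, and $S=\operatorname{supp}x$ does contribute. So $\beta$ is continuous and $\beta(x)\in K\cap\sigma(\operatorname{supp}x)$. Straight lines give a homotopy in $K$ from the identity to $\beta|_K$. This map factors through the contractible space $L_T$. ∎

**The inequalities.** Let $S$ be complete and core. Every proper subgraph of $G_S$ has rank less than $n$. Every subgraph of rank at least $k$ contains a core subgraph of rank exactly $k$. Hence $J(S)$ is also cut out by

$$x(A)\ge c_k\qquad(A\subset S,\ \ 1\le k<n,\ \ \operatorname{rk}A\ge k), \tag{2}$$

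and its points in $\partial\mathcal J$ arise from equality in (2). Points of $J(S)$ have no cycle of length zero, so their supports are complete by (1).

For an incomplete core system $T$, possibly empty, and $x\in L_T\cap\sigma(S)$, put

$$\rho_T(x)=\min\{x(A)/c_k:\ A\subset S\setminus T,\ \ 1\le k<n,\ \ \operatorname{rk}A\ge k\}.$$

By (1), this is a minimum over a nonempty set.

The value does not depend on $S$. Indeed, $G_{\operatorname{supp}x}$ is obtained from $G_S$ by collapsing a forest of length zero that contains no edge of $T$. Taking the image or the preimage of a subgraph under this collapse preserves its length and does not lower its rank.

Thus $\rho_T$ is a continuous function on $L_T$. We have $\mathcal J=\{\rho_\emptyset\ge1\}$ and $\partial\mathcal J=\{\rho_\emptyset=1\}$. In particular, $\mathcal J\cap\sigma(S)=J(S)$ is convex.

**The cover.** Every point has a weight at least $1/m>\delta$, so the open sets $U_e$ cover $\partial\mathcal J$. For a nonempty set $T$ of nonseparating spheres, write $U_T=\bigcap_{e\in T}U_e$.

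Suppose $x\in U_T$. Then $T\subset\operatorname{supp}x$, so $T$ is a core system. Since $x\in\partial\mathcal J$, some cycle has length at most $\delta$. This cycle contains no edge of $T$, so $T$ is incomplete by (1).

Conversely, let $T$ be a nonempty incomplete core system. We show that $U_T$ is contractible, and in particular nonempty. Put

$$K=\{x\in\mathcal J: x_e>\delta\text{ for all }e\in T\}.$$

For each complete core $S\supset T$, the set $K\cap\sigma(S)$ is convex. It contains $b_S$, all of whose weights exceed $\delta$. By the Lemma, $K$ is contractible.

If $x\in L_T$ and $x_e>\delta$ for all $e\in T$, then every inequality (2) in which $A$ contains an edge of $T$ holds strictly. Among such points, therefore, $K$ is defined by $\rho_T\ge1$ and $U_T$ by $\rho_T=1$. For $x\in K$ set

$$\pi(x)=\lambda x+(1-\lambda)b_T,\qquad \lambda=1/\rho_T(x)\in(0,1].$$

The support is unchanged, and the weights on $T$ still exceed $\delta$. All other weights are multiplied by $\lambda$, so $\rho_T(\pi(x))=1$. Hence $\pi$ is a retraction of $K$ onto $U_T$, and $U_T$ is contractible.

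The nerve is therefore $\mathscr S_\infty$. The space $\partial\mathcal J$ is closed in a simplicial complex, hence paracompact, and (A) proves the Theorem. ∎

## 3. Proof of the Proposition

### Reduction to a closed manifold

Glue a copy of $M_{1,1}$ to each boundary sphere of $M$, giving the closed manifold $\widehat M=M_{n+s,0}$. Let $B$ consist of the $s$ gluing spheres and a nonseparating sphere in each added piece. Cutting along $B$ leaves $M$ and $s$ three-holed 3-spheres. So the complete systems of $\widehat M$ containing $B$ are the systems $S\cup B$ with $S$ complete in $M$.

Put $P=T\cup B$. In the space $O$ of weighted complete systems of $\widehat M$, let $O_P$ be the nonempty open set of points whose support contains $P$.

The space $L_T$ is a retract of $O_P$. To embed it, give each sphere of $B$ weight $1$ and rescale. To retract, delete $B$ and all separating spheres, and rescale. Deleting separating spheres preserves completeness by (1), because separating edges form a forest. It therefore suffices to contract $O_P$.

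### The contraction

We put a small copy of one fixed tree at every vertex of $X_S$ and shrink the edges outside $P$. Once an edge has length zero, we zip together the two copies at its ends.

Let $F=\pi_1\widehat M$, and let $(Q,d)$ be a Cayley tree of $F$. The group $F$ freely permutes the isotopy classes of lifted spheres. Indeed, a lifted sphere divides the ends of $F$ into two nonempty clopen sets, and by north–south dynamics no nontrivial element preserves such a partition. So we can choose, once and for all, a vertex $q_\varepsilon\in Q$ for each lifted sphere $\varepsilon$, with $q_{g\varepsilon}=gq_\varepsilon$.

Let $x\in O_P\cap\sigma(S)$ and $0<t\le1$, and write $u^+=\max(u,0)$. Give each $e\in S$, and each of its lifts, a length $a_e$ and a radius $r_e\in[0,\infty]$:

$$
\begin{aligned}
a_e&=(1-t)x_e+t, & r_e&=0 &&\text{if } e\in P,\\
a_e&=(x_e-t)^+, & r_e&=\frac{(t-x_e)^+}{(1-t)\,x_e} &&\text{if } e\notin P.
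\end{aligned}
$$

A complete system has at least two spheres, so $x_e<1$ and the fraction is never $0/0$. Thus $a_e$ and $r_e$ are continuous in $(x,t)$. Also $r_e=0$ whenever $a_e>0$. For an edge $\varepsilon$ of $X_S$, let

$$D_\varepsilon=\{p\in Q:d(p,q_\varepsilon)\le r_\varepsilon\}.$$

Build a space $Y=Y(x,t)$ as follows. For each vertex $v$ of $X_S$, take a *sheet* $\{v\}\times Q$ with metric $t\,d$. For each edge $\varepsilon$ of $X_S$, with endpoints $v$ and $w$:

- if $a_\varepsilon>0$, join $(v,q_\varepsilon)$ to $(w,q_\varepsilon)$ by a *bridge* of length $a_\varepsilon$;
- if $a_\varepsilon=0$, identify $(v,p)$ with $(w,p)$ for all $p\in D_\varepsilon$.

**$Y$ defines a point of $O_P$.** List the vertices of $X_S$ so that each one after the first is adjacent to exactly one earlier vertex, and add the sheets in that order. Each step joins two trees by a bridge or along a common subtree. So $Y$ is a tree in which each sheet embeds isometrically.

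Only finitely many radii occur. The gluings therefore become simplicial after subdividing the edges of $Q$ at finitely many orbits of points, and $Y$ is a simplicial metric tree.

The group $F$ acts on $Y$ by $g(v,p)=(gv,gp)$. The action is free, because $Y$ maps equivariantly to $Q$. Let $H(x,t)\in O$ be the minimal invariant subtree of $Y$, up to scale.

Collapsing everything in $Y$ except the bridges over $P$ gives $X_P$. As $X_P$ is minimal, the minimal subtree of $Y$ also collapses onto $X_P$. Hence $H(x,t)\in O_P$ by (B).

**$H$ is well defined, and $H(\cdot,1)$ is constant.** If $r_e=\infty$, the sheets at the ends of each lift of $e$ are identified completely. This has the same effect as deleting $e$ from $S$.

This happens whenever $x_e=0$, so $H(x,t)$ does not depend on the simplex $\sigma(S)$ containing $x$. At $t=1$ it happens for every $e\notin P$, while $a_e=1$ for $e\in P$. So $H(x,1)$ does not depend on $x$.

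**$H$ is continuous, with $H(x,0):=x$.** Fix $S$, a vertex $v$ of $X_S$ and a point $p\in Q$, and let $y=(v,p)$. For $g\in F$, let $\varepsilon_1,\dots,\varepsilon_k$ be the edge path in $X_S$ from $v$ to $gv$. The distance from $y$ to $gy$ in $Y(x,t)$ is

$$\Delta_g(x,t)=\sum_{i=1}^k a_{\varepsilon_i}+t\mu,\qquad 
\mu=\min_{p_i\in D_{\varepsilon_i}}\ \sum_{i=0}^k d(p_i,p_{i+1}), \tag{3}$$

where $p_0=p$ and $p_{k+1}=gp$ are fixed. Indeed, every choice of $p_1,\dots,p_k$ gives a path through the successive sheets. The geodesic is such a path, because these sheets and their bridges form a subtree in which each junction separates the earlier sheets from the later ones.

The number $\mu$ is a bounded continuous function of the radii in $[0,\infty]^k$. To see this, let $Z\subset Q$ be the finite subtree spanned by $p$, $gp$ and the $q_{\varepsilon_i}$. Nearest-point projection to $Z$ does not increase distances and maps each $D_{\varepsilon_i}$ into itself. So we may take all $p_i$ in $Z$ and replace each radius $r$ by $\min(r,\operatorname{diam}Z)$. Changing one radius by $\eta$ then changes $\mu$ by at most $2\eta$.

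By (3), $\Delta_g$ is continuous for $t>0$ and extends continuously to $t=0$ with value $\sum_i x_{\varepsilon_i}$. This value is the distance from $v$ to $gv$ in the metric tree defined by $x$.

For a free action on a tree, the translation length of $g$ is $d(y,g^2y)-d(y,gy)$ for any point $y$, and it is unchanged on passing to the minimal subtree. So for all $t\in[0,1]$, the length function of $H(x,t)$ is, up to scale,

$$g\longmapsto\Delta_{g^2}(x,t)-\Delta_g(x,t).$$

By (C), $H$ is continuous on $(O_P\cap\sigma(S))\times[0,1]$ for every $S$, and hence on $O_P\times[0,1]$. It is a homotopy from the identity to a constant map. This proves the Proposition and completes the proof of the Theorem. ∎

## 4. Two by-products

Neither of these is needed above.

**An explicit equivalence.** The equivalence in (A) is given by any partition of unity subordinate to the cover. Such a map is homotopic along straight lines to

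$$\partial\mathcal J\to\mathscr S_\infty,\qquad x\longmapsto\left(\frac{(x_e-\delta)^+}{\sum_f(x_f-\delta)^+}\right)_e,$$

because both send $x$ into the simplex spanned by $\{e:x_e>\delta\}$. So shortening every edge by $\delta$ and rescaling is a homotopy equivalence. It commutes with the action of the mapping class group of $M$.

**The walls of [V] are contractible.** Take $c_j=3^j/N$. Let $T$ be a nonempty incomplete core system, and put $k=n-\operatorname{rk}G_T$. This is the rank of $S\setminus T$ for every complete core $S\supset T$. The wall $W(T)$ is the union, over these $S$, of the convex sets

$$\{x\in J(S):x(S\setminus T)=c_k\}.$$

In [V] the subgraph $S\setminus T$ is required to be core. The union is the same, because the equality forces the separating edges of $S\setminus T$ to have weight zero.

Since $|T|<m$, the mean weight on $T$ is $(1-c_k)/|T|>\delta$. Moving the weights on $T$ linearly to their mean therefore deformation retracts $W(T)$ onto the subset $K\subset L_T$ where these weights are equal.

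Each $K\cap\sigma(S)$ is convex. To find a point in it, put weight $c_k/k$ on each of the $k$ edges of $S\setminus T$ outside a maximal forest, and zero on that forest. A subgraph of $S\setminus T$ of rank at least $j$ then has length at least $jc_k/k\ge c_j$. The Lemma now shows that $W(T)$ is contractible.
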